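\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\cS{{\cal S}}
\def\cM{{\cal M}}
\def\cC{{\cal C}}
\def\cX{{\cal X}}
\def\cT{{\cal T}}
\def\cA{{\cal A}}
\def\cR{{\cal R}}
\def\BB{{\mathfrak B}}
\def\g{{\mathfrak g}}
\def\s{{\bf s}}
\def\u{{\bf u}}
\def\m{{\bf m}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\bmd{b_{\rm BMD}}
\def\SLE{{\rm SLE}}
\def\SKLE{{\rm SKLE}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title{\bf A classification of reversible stochastic Komatu-Loewner evolutions}
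\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conformal invariance and the domain Markov property determine a random chord of a simply connected domain up to one number $\kappa$. In a domain with $N$ holes they lead instead to the stochastic Komatu-Loewner evolution $\SKLE_{\alpha,b}$, whose coefficients $\alpha$ and $b$ are arbitrary functions of the moduli. For every $N$, we determine all pairs $(\alpha,b)$ for which the evolution is reversible, that is, traces a curve whose time reversal is again an SKLE. The coefficient $\alpha$ must be a constant $\sqrt\kappa$ with $\kappa\le4$. The law of the curve must be obtained from Lawler's $\SLE_\kappa$ measure by changing the distribution of the finitely many conformal moduli of the complement of the curve. Conversely, every such change that has finite positive mass and is compatible with the action of the pure braid group gives a reversible SKLE. Its drift is smooth and equals $-\bmd+\kappa\,\partial_\xi\log Z$, where $Z$ is the total mass. The proof has two main parts. We solve the cocycle equation arising from Dub\'edat's commutation relations by analytic continuation to the Schottky double, and we derive a rigidity theorem for two-sided Markov measures from the quantum zipper.
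\end{abstract}

\noindent
{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J67; Secondary 30C20, 30F60, 60H10, 60J60

\smallskip\noindent
{\bf Keywords and phrases:} stochastic Komatu-Loewner evolution, SLE, multiply connected domain, reversibility, commutation relation, conformal welding

\section{Introduction}

Let $\HH$ be the upper half-plane. A continuous real function $U(t)$ generates a growing family of hulls in $\HH$ through the {\it chordal Loewner equation}
\begin{equation}\label{1.1}
\frac{d}{dt}g^0_t(z)=\frac{2}{g^0_t(z)-U(t)},\qquad g^0_0(z)=z.
\end{equation}
Schramm \cite{S} observed that conformal invariance and the domain Markov property force $U(t)=\sqrt\kappa B_t$ for a Brownian motion $B$. The resulting curve is $\SLE_\kappa$. In a multiply connected domain the conformal type changes as the curve grows, and the same principles give much less. We recall what they do give, in the notation of \cite{CF,CFS}.

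Fix $N\ge1$. A {\it standard slit domain} is $D(\s)=\HH\setminus K(\s)$, where $K(\s)$ is the union of $N$ disjoint labelled horizontal segments in $\HH$. Their left and right tips are $z_j$ and $z_j^r$, and the vector $\s=(\Im z_j,\Re z_j,\Re z^r_j)_{j\le N}$ ranges over an open set $\cS\subset\RR^{3N}$. For real $\xi$, the vector $\s-\wh\xi$ describes the slits translated by $-\xi$. Let $\Psi_\s(z,\xi)$ be the complex Poisson kernel of Brownian motion with darning (BMD). It is analytic on $D(\s)$, vanishes at $\infty$, has constant imaginary part on each slit, and is real on $\RR$ apart from a pole $-1/(\pi(z-\xi))$. Let $b_j(\s)$, $1\le j\le3N$, be the numbers
\[
-2\pi\Im\Psi_\s(z_k,0),\qquad -2\pi\Re\Psi_\s(z_k,0),\qquad -2\pi\Re\Psi_\s(z^r_k,0),\qquad 1\le k\le N.
\]
Take locally Lipschitz functions $\alpha>0$ and $b$ on $\cS$, homogeneous of degrees $0$ and $-1$. Solve
\begin{equation}\label{1.2}
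d\xi(t)=\alpha(\s_t)\,dB_t+b(\s_t)\,dt,\qquad d\s_j(t)=b_j(\s_t)\,dt,\qquad \s_t:=\s(t)-\wh\xi(t),
\end{equation}
with $\xi(0)=0$ and $\s(0)=\s$, up to the lifetime $\zeta$. The {\it Komatu-Loewner (K-L) equation}
\begin{equation}\label{1.3}
\frac d{dt}g_t(z)=-2\pi\Psi_{\s(t)}(g_t(z),\xi(t)),\qquad g_0(z)=z,
\end{equation}
then produces hulls $F_t\subset D(\s)$ and conformal maps $g_t:D(\s)\setminus F_t\to D(\s(t))$ with $g_t(z)=z+2t/z+\cdots$. We call $g_t$ the {\it canonical map} and $2t$ the {\it capacity} of $F_t$. This is the {\it stochastic Komatu-Loewner evolution} $\SKLE_{\alpha,b}$. Building on \cite{BF,CFR}, Chen and Fukushima \cite{CF} derived \eqref{1.2} from Schramm's principles under a regularity assumption. Thus the number $\kappa$ is replaced by two arbitrary functions, and the basic question is which of them can describe an interface.

An interface can be explored from either end. Dub\'edat \cite{D1} proposed this as the criterion for selecting the drift. Let $\iota_\s$ be a conformal map from $D(\s)$ onto a standard slit domain $D(\s^*)$ that exchanges $0$ and $\infty$; it is unique up to a dilation. We call $\SKLE_{\alpha,b}$ {\it reversible} if there is a second pair $(\alpha^*,b^*)$ of the same kind such that

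\medskip\noindent
{\bf (R)}\ For every initial domain, both evolutions have $\zeta=\infty$ and are generated by continuous curves tending to $\infty$, a.s. If $\gamma$ is the $\SKLE_{\alpha,b}$ curve in $D(\s)$, then the time reversal of $\iota_\s(\gamma)$ has, up to reparametrization, the law of the $\SKLE_{\alpha^*,b^*}$ curve in $D(\s^*)$.

\medskip
In this paper we find all reversible SKLEs. The answer involves a measure introduced by Lawler \cite{L2,L3}; see also \cite{KS}. For $0<\kappa\le4$, put $h=(6-\kappa)/(2\kappa)$ and $c=h(3\kappa-8)$. Let $\Lambda_D(A,A')$ be the Brownian loop measure of the loops in $D$ that meet both $A$ and $A'$. {\it Lawler's measure} in $D(\s)$ is
\begin{equation}\label{1.4}
\mu_\s(d\gamma)={\bf 1}_{\{\gamma\cap K(\s)=\emptyset\}}\exp\Big(\frac c2\Lambda_\HH(\gamma,K(\s))\Big)\,\P^{\SLE_\kappa}(d\gamma).
\end{equation}
A simple curve $\gamma$ cuts $D(\s)$ into a left and a right piece. Their conformal types form a point $\m(\s,\gamma)$ of a finite-dimensional manifold. The end points of $\gamma$ are {\it not} retained as marked points, so $\m$ does not change when either end of the curve is explored. We keep track of homotopy classes, so that $\m$ takes values in a union $\wt\cM$ of Teichm\"uller spaces on which the pure braid group acts. In Section 3 we construct a canonical disintegration $\mu_\s=\int\mu_\s^m\,dm$ over the values of $\m$.

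Our main result, Theorem \ref{T:7.1}, says that {\it $\SKLE_{\alpha,b}$ is reversible if and only if $\alpha$ is a constant $\sqrt\kappa$ with $\kappa\le4$ and the law of the curve is}
\begin{equation}\label{1.5}
\P_\s=\frac1{Z(\s)}\int_{\wt\cM}\mu^m_\s\,\nu(dm).
\end{equation}
Here $\nu$ is any Radon measure, the same for all $\s$, that is preserved by the braid group up to constant factors and makes the total mass $Z(\s)$ finite and positive. The measure $\nu$ is unique up to a factor. The drift is automatically smooth, and is given by
\begin{equation}\label{1.6}
b=-\bmd+\kappa\,\partial_\xi\log Z,\qquad\hbox{where }\ \partial_\xi f(\s):=\frac{d}{d\xi}f(\s-\wh\xi)\Big|_{\xi=0}
\end{equation}
and $\bmd$ is the BMD domain constant of \cite{CF}. In particular, {\it given the moduli of its complement, the law of a reversible curve depends on $\kappa$ alone}. This is the form that Schramm's one-parameter classification takes in a multiply connected domain.

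Chen, Fukushima and Suzuki \cite[Theorem 4.3]{CFS} showed that, for constant $\alpha$, a suitably stopped SKLE is a Girsanov transform of SLE. In \cite[\S6.1]{CFS} they asked how SKLEs are connected with Lawler's measures. Formula \eqref{1.5} gives the connection for the entire curve and tells exactly when it holds. Dub\'edat \cite{D1} derived the infinitesimal consequence of reversibility for constant $\alpha$ and smooth $b$, and reduced it to a cocycle condition. In multiply connected domains he did not obtain a classification; see the discussion in \cite{JL}. Zhan \cite{Z2} constructed reversible curves crossing an annulus. Commuting systems of SLEs in simply connected domains have recently been classified in \cite{CHW,HW}. Weighting a curve by a function of its complement is a familiar idea in the conformal field theory approach of \cite{KS,D2}, and \cite{D2} obtains smoothness of partition functions from hypoellipticity. The main new assertion here is that this construction, extended from functions to measures, produces every reversible evolution.

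Sections 2--4 prove that \eqref{1.5} is reversible. The converse rests on two results. Section 5 shows that a density which respects the Markov property at both ends of the curve is a function of $\m$. Section 6 shows that every reversible SKLE has a partition function, by proving that the relevant cocycles are coboundaries. The two are combined in Section 7. Section 8 describes what the theorem does not cover.

\section{The K-L vector field and Lawler's measure}

Write $V(z,x)=-2\pi\Psi_\s(z,x)$ and $v_j(x)=b_j(\s-\wh x)$, suppressing $\s$. The expansion
\begin{equation}\label{2.1}
V(z,x)=\frac2{z-x}-\bmd(\s-\wh x)+w(\s-\wh x)(z-x)+O(|z-x|^2)
\end{equation}
defines $\bmd$ and a second function $w$. We also put $\Gamma(\s)=\lim_{x\to0}\big(x^{-2}-H_{D(\s)}(0,x)\big)$, where $H_D$ is the boundary Poisson kernel of absorbing Brownian motion, normalized by $H_\HH(0,x)=x^{-2}$.

Let $\Sigma$ be the Schottky double of $D(\s)$, a compact surface of genus $N$. The differential $dz$ extends to $\Sigma$, with a double pole at $\infty$ and simple zeros at the $2N$ tips. We identify a function $q$ on $\RR$ with the quadratic differential $q(x)dx^2$. Let $Q_\s$ be the space of meromorphic quadratic differentials on $\Sigma$ that are holomorphic except for a pole of order at most $3$ at $\infty$. The last condition means $q(x)=O(1/|x|)$. By the Riemann-Roch theorem, $\dim Q_\s=3N$.

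\begin{lem}\label{L:2.1}
{\rm (i)} The functions $V(z,x)-2/(z-x)$ and $v_j(x)$ are smooth in $\s\in\cS$ and $z,x\in\RR\cup\{\infty\}$, and vanish at $x=\infty$. The functions $\bmd$, $w$ and $\Gamma$ are smooth.

{\rm (ii)} The $v_j$ form a basis of $Q_\s$. For $y\in\RR$, the quadratic differential $V(y,\cdot)$ extends to $\Sigma$. It has a simple pole at $y$, a pole of order at most $3$ at $\infty$, and no other pole.

{\rm (iii)} For distinct real $y_i$, the functions $v_j$ and $\partial_y^kV(y_i,\cdot)$, $k\ge0$, are linearly independent on every interval not containing the $y_i$.
\end{lem}

\pf The function $\Im(2/(z-x)-V(z,x))$ minimizes the Dirichlet energy among functions that vanish on $\RR$ and differ from $\Im(2/(z-x))$ by a constant on each slit. Nearby slit domains are images of a fixed one under a smooth family of diffeomorphisms that are similarities near each slit and equal the identity outside a compact subset of $\HH$. After pulling back, we have a coercive variational problem on a fixed Hilbert space which depends smoothly on $\s$ and on $x\in\RR\cup\{\infty\}$. Elliptic regularity and Schwarz reflection give (i). For $\Gamma$ one uses the Dirichlet problem in the same way.

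The differential $d_zV(z,x)$ extends to $\Sigma$. It has a double pole at $x$ and zero periods around the $N$ slits, which we take as $a$-cycles. By Riemann's bilinear relations \cite[Chapter I]{F}, $V(z,x)dx$ is $-2$ times the normalized differential of the third kind with residues $1$ at $z$ and $-1$ at $\infty$. Likewise the $\Im V(z_k,x)dx$ are nonzero multiples of the normalized holomorphic differentials. So $N$ of the differentials $v_j(x)dx$ are holomorphic and independent, and each of the other $2N$ has simple poles at $\infty$ and at a different tip. Multiplying by $dx$ gives (ii). Statement (iii) follows by analytic continuation and inspection of the poles. \qed

\begin{lem}\label{L:2.2}
Consider a diffusion on an open subset of $\RR\times\RR^n$ of the form
\[
dx_t=a(x_t,\u_t)dB_t+\beta(x_t,\u_t)dt,\qquad d\u_t=Y(x_t,\u_t)dt,
\]
with $a>0$ and $\beta$ locally Lipschitz and $Y$ smooth. Suppose that the components of $Y(\cdot,\u)$ are linearly independent on every interval. Let $f$ be continuous, and suppose that from every starting point $f(x_t,\u_t)$ is a.s.\ constant for small $t$. Then $f$ is locally constant.
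\end{lem}

\pf By the strong Markov property, $f$ is constant along the path up to the lifetime. Every continuous path of $x$ lies in the support, and $\u$ depends continuously on that path. So $f$ is constant along the trajectory driven by any continuous $x(t)$. Moving $x$ rapidly shows that $f$ is locally independent of $x$. Keeping $x$ fixed shows that $Y(x,\u)\cdot\nabla_\u f=0$ as a distribution, for every $x$. These vectors span $\RR^n$. \qed

We recall how \eqref{1.3} transforms \cite[Theorem 4.8]{M}; see also \cite[\S6]{CF} and \cite[\S2]{CFS}. Let $\psi$ map a neighborhood of the hulls conformally into another standard slit domain, or into $\HH$, and be real on $\RR$. A tilde marks the objects belonging to the image hulls. Put $\psi_t=\wt g_t\circ\psi\circ g_t^{-1}$. Then
\begin{equation}\label{2.2}
\wt\xi=\psi_t(\xi),\qquad d\wt t=\psi_t'(\xi)^2dt,\qquad
\dot\psi_t(z)=\psi_t'(\xi)^2\,\wt V(\psi_t(z),\wt\xi)-\psi_t'(z)V(z,\xi).
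\end{equation}
The functions $\psi_t$, $\dot\psi_t$ and their $z$-derivatives are jointly continuous near $\xi(t)$. This justifies It\^o's formula (cf.\ \cite[Remark 2.9]{CFS}), which gives
\begin{equation}\label{2.3}
d\wt\xi=\psi'd\xi+\tfrac12\psi''d\langle\xi\rangle+\big(\psi'\bmd-(\psi')^2\,\wt b_{\rm BMD}-3\psi''\big)dt .
\end{equation}
In particular, $d\langle\wt\xi\rangle/d\wt t=d\langle\xi\rangle/dt$.

Lawler's measure $\mu_D$ is defined for every domain $D$ with two analytic boundary points $x,y$, and has the following properties \cite{L2,L3}. For a conformal map $\psi$ and a subdomain $D'$ agreeing with $D$ near $x$ and $y$,
\begin{equation}\label{2.4}
\psi_*\mu_D=|\psi'(x)\psi'(y)|^h\mu_{\psi(D)},\qquad
\mu_{D'}(d\gamma)={\bf 1}_{\{\gamma\subset D'\}}\,e^{\frac c2\Lambda_D(\gamma,D\setminus D')}\mu_D(d\gamma).
\end{equation}
At $\infty$, derivatives are taken in the coordinate $-1/z$. By Zhan's theorem \cite{Z1}, time reversal turns $\mu_D$ into the corresponding measure from $y$ to $x$.

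A simple curve in $D(\s)$ obeys \eqref{1.3} when it is parametrized by capacity \cite{CFR}. Given $t$, we split such a curve $\gamma$ into
\[
\eta=\gamma[0,t]\qquad\hbox{and}\qquad\gamma'=g_t(\gamma\setminus\eta)-\xi(t).
\]
Thus $\gamma'$ runs from $0$ to $\infty$ in $D(\s_t)$. The capacity of a hull in $D(\s)$ is at least its ordinary half-plane capacity minus a constant depending on $\s$. Indeed, both are expressed by the expected height at which the hull is hit, and BMD is ordinary Brownian motion until it meets $K(\s)$. Hence $\mu_\s$-a.e.\ curve has infinite capacity.

Let $\Q_\s$ be the law of $\SKLE_{\sqrt\kappa,-\bmd}$. Define
\[
W=hw+c\,\Gamma,\qquad k_t(\s,d\eta)=\exp\Big(\int_0^tW(\s_r)dr\Big)\Q_\s(d\eta;\,t<\zeta).
\]

\begin{prop}\label{P:2.3}
For all $\s$ and $t$, we have $\mu_\s(d\eta,d\gamma')=k_t(\s,d\eta)\,\mu_{\s_t}(d\gamma')$.
\end{prop}

\pf Let $g^0$ be the map \eqref{1.1} belonging to $\eta$, let $U$ be its driving value, and put $\psi=g_t\circ(g^0)^{-1}$. Split the loops in \eqref{1.4} according to whether they meet $\eta$. The Markov property of SLE and \eqref{2.4} give
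\begin{equation}\label{2.5}
\mu_\s(d\eta,d\gamma')=M(\eta)\,\P^{\SLE_\kappa}(d\eta)\,\mu_{\s_t}(d\gamma'),\qquad M=\psi'(U)^h\,e^{\frac c2\Lambda_\HH(\eta,K(\s))},
\end{equation}
where $\eta$ avoids the slits.

We compute $dM$ in the time $\tau$ of \eqref{1.1}, as in \cite{LSW}. Let $S\psi$ be the Schwarzian derivative at $U$. From \eqref{2.1} and \eqref{2.2},
\[
\dot\psi'(U)=\frac{(\psi'')^2}{2\psi'}-\frac43\psi'''+(\psi')^3w,
\]
and therefore
\[
\frac{d(\psi'(U)^h)}{\psi'(U)^h}=h\frac{\psi''}{\psi'}\,dU+\Big(\frac c6S\psi+h(\psi')^2w\Big)d\tau.
\]
The derivative of $\Lambda_\HH(\eta,K(\s))$ is twice the Brownian bubble measure at $U$ of the loops meeting $g^0(K(\s))$; see \cite[Chapter 5]{L1}. By the conformal covariance of $H_D$, this bubble measure equals $(\psi')^2\Gamma-S\psi/6$. Since $dt=(\psi')^2d\tau$, we obtain
\[
dM/M=h(\psi''/\psi')\,dU+W(\s_t)\,dt.
\]
Tilting by the martingale part gives $U$ the drift $\kappa h\,\psi''/\psi'$. As $\kappa h=3-\kappa/2$, formula \eqref{2.3} becomes $d\xi=\sqrt\kappa\,dB_t-\bmd\,dt$. To make the tilting legitimate, stop when $(\xi(t),\s(t))$ leaves a compact set or the curve comes within $1/n$ of the slits. Exhausting these stopping times gives $M\,d\P^{\SLE_\kappa}=k_t(\s,\cdot)$. \qed

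Let $\wt\cS$ be the universal covering space of $\cS$. We denote its points by $\s$ as well, and lift the paths $\s_t$ continuously. Put
\[
T_tf(\s)=\int f(\s_t)\,k_t(\s,d\eta),\qquad
\cA=\frac\kappa2\partial_\xi^2-\bmd\,\partial_\xi+\sum_{j=1}^{3N}b_j\partial_{\s_j}+W.
\]

\begin{lem}\label{L:2.4}
{\rm (i)} For any $\SKLE_{\sqrt\kappa,b}$ and $t>0$, the law of $\s_t$ on $\{t<\zeta\}$ is absolutely continuous.

{\rm (ii)} Let $Z:\wt\cS\to[0,\infty]$ be a Borel function with $T_tZ=Z$ for all $t$. If $Z$ is finite everywhere, or if it is locally integrable, then it is smooth and $\cA Z=0$.
\end{lem}

\pf The iterated brackets of $\partial_\xi$ with $\sum b_j\partial_{\s_j}$ have components $\partial_x^kv_j(0)$, $k\ge1$. They span $\RR^{3N}$, because no nontrivial combination of the $v_j$ is constant. So $\cA$ satisfies H\"ormander's parabolic condition \cite{H}. For a relatively compact open set $O$, the semigroup $T^O_t$ killed on leaving $O$ therefore has a smooth kernel $p^O_t(\s,\s')$ solving the forward and backward equations. This and Girsanov's theorem give (i).

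Suppose that $Z$ is finite, and fix $\s'\in O$. The adjoint of $T^O_t$ is again the semigroup of a killed diffusion with a bounded potential. So for small $t$ we have $p^O_t(\s,\s')>0$ for some $\s$. The inequality $T^O_tZ(\s)\le Z(\s)$ shows that $Z$ is integrable near $\s'$.

Now suppose that $Z$ is locally integrable. It is an increasing limit of the solutions $T^O_t(Z\wedge n)$ of the backward equation. Hence $\cA Z=0$ as a distribution, and $Z$ agrees a.e.\ with a smooth solution $\wt Z\ge0$. By (i), $Z=T_t\wt Z$ everywhere. The right side is at most $\wt Z$, since a nonnegative local martingale is a supermartingale. Fatou's lemma, as $t\downarrow0$, gives the opposite inequality. \qed

\section{Conditioning on the moduli of the complement}

Fix a closed disk $\Delta$ with $N$ labelled holes and two points on its outer boundary. A {\it marking} of $D(\s)$ is an isotopy class of homeomorphisms from $\Delta$ onto the prime end compactification of $D(\s)$ that preserve orientation and labels and send the two points to $0$ and $\infty$. Isotopies may slide along the boundary but must fix these two points. Modulo dilations, the marked standard slit domains form a Teichm\"uller space, which is contractible. So we may identify $\wt\cS$ with the space of marked standard slit domains. Its covering group $\BB$ is the pure braid group on $N$ strands. We refer to \cite{A} for Teichm\"uller spaces of bordered surfaces.

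In each isotopy class of simple arcs joining the two points of $\Delta$, choose one arc. Cut $\Delta$ along it, and take the product of the Teichm\"uller spaces of the two pieces, with no boundary point distinguished. Let $\wt\cM$ be the disjoint union of these products. A piece with $n$ holes contributes dimension $0$, $1$ or $3n-3$ according as $n=0$, $n=1$ or $n\ge2$. The manifold $\cM=\wt\cM/\BB$ records which holes lie on the left, together with the conformal types of the two pieces. Fix a smooth positive measure $dm$ on $\cM$ and lift it to $\wt\cM$.

Let $\cC_\s$ be the set of simple curves from $0$ to $\infty$ in $D(\s)$ that contain no analytic arc. Curves are taken modulo reparametrization, with the uniform spherical metric. A {\it configuration} is a pair $\omega=(\s,\gamma)$ with $\s\in\wt\cS$ and $\gamma\in\cC_\s$. Cutting along $\gamma$ defines $\m(\s,\gamma)\in\wt\cM$, and
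\begin{equation}\label{3.1}
\m(\s_t,\gamma')=\m(\s,\gamma).
\end{equation}
A {\it box} around $(\s_0,\gamma_0)$ is a product $O\times\cT$ of a small neighborhood of $\s_0$ and a small neighborhood of $\gamma_0$ in the spherical Hausdorff metric. A {\it test function on} $\cT$ is a bounded function of the curve that is continuous for the uniform metric and vanishes outside $\cT$.

Fix a configuration $(\s_0,\gamma_0)$ and put $K_0=K(\s_0)$. Choose compact neighborhoods $A_1\Subset A_2\Subset A_3$ of $K_0$ in $\HH\setminus\gamma_0$, each consisting of $N$ smooth closed disks with one slit in each disk. Let $\vartheta$ be smooth, equal to $0$ on $A_1$ and to $1$ outside $A_2$. Let ${\cal U}$ be the real span of the functions
\[
\frac{\lambda z}{z-p}+\frac{\bar\lambda z}{z-\bar p},\qquad p\in K_0,\ \lambda\in\CC.
\]
For $u_1,\dots,u_d\in{\cal U}$ and small $a\in\RR^d$, the map $f_a(z)=z+\vartheta(z)\sum a_ku_k(z)$ is a diffeomorphism of $\HH$. It fixes $0$ and $\infty$, is the identity on $A_1$, and is conformal outside $A_2$. Put
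\[
\Theta(a;\s,\gamma)=\m(\s,f_a\gamma).
\]
This point is the deformation of $D(\s)\setminus\gamma$ by the Beltrami coefficient of $f_a$, which is analytic in $a$ and supported in $A_2$. When $\gamma\to\gamma_0$ in the Hausdorff metric, the Riemann maps of the two components of $\HH\setminus\gamma$ converge uniformly on $A_3$. By the Ahlfors-Bers theorem, $\Theta$ is therefore smooth in $a$, and
\begin{equation}\label{3.2}
\Theta(\,\cdot\,;\s,\gamma)\to\Theta(\,\cdot\,;\s_0,\gamma_0)\quad\hbox{in $C^1$ near $0$, as }(\s,\gamma)\to(\s_0,\gamma_0).
\end{equation}

\begin{lem}\label{L:3.1}
One can choose $d$ and $u_1,\dots,u_d$ so that $\Theta(\,\cdot\,;\s_0,\gamma_0)$ is a local diffeomorphism at $0$.
\end{lem}

\pf A cotangent vector at $\m(\s_0,\gamma_0)$ is a holomorphic quadratic differential $q$ on $D(\s_0)\setminus\gamma_0$ that is real along the boundary. By Stokes' formula, it annihilates the deformation in the direction $u$ exactly when $\Im\oint_{\partial A_2}qu\,dz=0$. We assume this for all $u\in{\cal U}$ and prove that $q=0$.

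Reflect $q$ in $\RR$, and let $C$ be the union of $\partial A_2$ and its mirror image. Then
\[
\oint_Cq(z)\frac{z}{z-p}\,dz=0,\qquad p\in K_0.
\]
Let $q_0$ be the Cauchy integral of $q$ over $C$, taken on the exterior of $C$. It continues holomorphically up to the slits and their mirror images. It behaves like $A/z$ at $\infty$ for a constant $A$, and $q-q_0$ extends holomorphically to the interior of $C$. The displayed integral thus equals $2\pi i\big(A+p\,(q-q_0)(p)\big)$.

It follows that $q=q_0-A/z$ near each slit, and hence on every component of $D(\s_0)\setminus\gamma_0$ that has a hole. On a component without holes, $q=0$. If $q\ne0$, then $(q_0-A/z)dz^2$ is a nonzero quadratic differential, holomorphic across $\gamma_0$ and real along one side of it. Away from its zeros, a primitive of its square root has constant real or imaginary part on subarcs of $\gamma_0$. So $\gamma_0$ contains an analytic arc, a contradiction. \qed

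\begin{prop}\label{P:3.2}
There is a Borel family of measures $\mu^m_\s$ on $\cC_\s$, indexed by all $\s\in\wt\cS$ and $m\in\wt\cM$, with the following properties.

{\rm (i)} $\mu_\s=\int\mu^m_\s\,dm$, and $\mu_\s^m$ is carried by curves of infinite capacity with $\m(\s,\gamma)=m$.

{\rm (ii)} Every configuration has a box $O\times\cT$ such that $\mu^m_\s(\cT)$ is bounded for $(\s,m)\in O\times\wt\cM$, and $m\mapsto\mu^m_\s(\varphi)$ is continuous for each $\s\in O$ and each test function $\varphi$ on $\cT$.

{\rm (iii)} For this box around $(\s_0,\gamma_0)$, the mass $\mu^m_\s(\cT)$ is bounded away from $0$ when $(\s,m)$ is near $(\s_0,\m(\s_0,\gamma_0))$. Every $m\in\wt\cM$ has the form $\m(\s_0,\gamma_0)$.

The family is determined by {\rm (i)} and the continuity in {\rm (ii)}.
\end{prop}

\pf Two disintegrations give the same integral of a test function for a.e.\ $m$. If both are continuous in $m$, they agree for every $m$. This proves uniqueness. It also shows that local constructions patch together, so it is enough to work near $(\s_0,\gamma_0)$.

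By Lemma \ref{L:3.1} and \eqref{3.2}, there are a ball $B$ about $0\in\RR^d$ and a box $O\times\cT'$ on which all the maps $\Theta(\,\cdot\,;\s,\gamma)$ embed $B$, with Jacobians $J$ bounded above and below. We may assume that $K(\s)\subset A_1$ and $\gamma\cap A_3=\emptyset$ on this box. Choose a continuous probability density $\sigma$, compactly supported in $B$ with $\sigma(0)>0$, and a smaller neighborhood $\cT$ of $\gamma_0$, such that $f_a^{-1}\cT\subset\cT'$ whenever $\sigma(a)>0$.

Apply \eqref{2.4} to the conformal map $f_a:\HH\setminus A_2\to\HH\setminus f_aA_2$. For $\varphi$ vanishing outside $\cT$, it gives $\mu_\s(\varphi)=\int\varphi(f_a\gamma)\rho(a;\s,\gamma)\,\mu_\s(d\gamma)$, where
\[
\rho(a;\s,\gamma)=f_a'(0)^{-h}\exp\Big(\frac c2\big[\Lambda_{D(\s)}(\gamma,A_2)-\Lambda_{D(\s)}(f_a\gamma,f_aA_2)\big]\Big).
\]
The factor $\rho$ is continuous in $a$, and bounded above and below on the box. Define
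\begin{equation}\label{3.3}
\mu^m_\s(\varphi)=\int_{\cT'}\ \sum_{a\in B:\ \Theta(a;\s,\gamma)=m}\frac{\sigma(a)\,\rho(a;\s,\gamma)}{J(a;\s,\gamma)}\,\varphi(f_a\gamma)\ \mu_\s(d\gamma).
\end{equation}
The sum has at most one term. Integrating in $m$ and changing variables back to $a$ gives $\mu_\s(\varphi)$. The map $f_a$ is bi-Lipschitz and preserves $\RR$, so it preserves infinite half-plane capacity by \cite{LLN}. This proves (i). Statement (ii) follows by dominated convergence.

For (iii), take $\gamma$ in a thin tube around $\gamma_0$ and $(\s,m)$ close to $(\s_0,\m(\s_0,\gamma_0))$. Then $\Theta(a;\s,\gamma)=m$ has a solution $a$ near $0$, and $f_a\gamma\in\cT$. SLE stays in the tube with positive probability by \eqref{2.4}, so \eqref{3.3} gives the lower bound. Finally, any $m$ is realized by welding its two pieces along boundary arcs by a smooth diffeomorphism that is nowhere analytic. The resulting curve has no analytic arc, since otherwise the diffeomorphism would be analytic there by reflection. \qed

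By uniqueness, the measures $\mu^m_\s$ inherit the symmetries of $\mu_\s$. They are invariant under dilations, and $\mu^{\g m}_{\g\s}=\mu^m_\s$ for $\g\in\BB$. The map $\iota_\s$ followed by time reversal takes $\mu_\s^m$ to $|\iota_\s'(0)\iota_\s'(\infty)|^h\mu^{m^*}_{\s^*}$, where $m^*$ is $m$ with left and right exchanged. Here markings are transported by a fixed homeomorphism of $\Delta$ that exchanges its two distinguished points.

\begin{prop}\label{P:3.3}
For every $\s$, $t$ and $m$, we have $\mu^m_\s(d\eta,d\gamma')=k_t(\s,d\eta)\,\mu^m_{\s_t}(d\gamma')$.
\end{prop}

\pf By Proposition \ref{P:2.3} and \eqref{3.1}, the right side satisfies Proposition \ref{P:3.2}(i). It remains to check its continuity in $m$ near a curve $\gamma_0$ of infinite capacity.

If simple curves converge uniformly to $\gamma_0$, their canonical maps at time $t$ converge by Carath\'eodory's theorem. By Wolff's length-area lemma, these maps send short arcs to uniformly short arcs. Hence the driving values converge, and so do the pairs $(\s_t,\gamma')$. Let $\varphi$ be bounded and continuous, and supported in a small uniform neighborhood of $\gamma_0$. On its support, $(\s_t,\gamma')$ stays in a single box as in Proposition \ref{P:3.2}(ii), and the factor $M$ in \eqref{2.5} is bounded. For each $\eta$, $\varphi$ is a test function of $\gamma'$ on that box. Dominated convergence gives the continuity. \qed

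\section{Construction of reversible SKLEs}

Fix $\kappa\in(0,4]$. We call a Radon measure $\nu$ on $\wt\cM$ {\it admissible} if it satisfies the following two conditions, in which $|\cdot|$ denotes total mass.

\medskip\noindent
{\bf (A1)}\ There is a homomorphism $\chi:\BB\to(0,\infty)$ such that $\g_*\nu=\chi(\g)\nu$ for all $\g\in\BB$.

\smallskip\noindent
{\bf (A2)}\ $Z(\s):=\int|\mu^m_\s|\,\nu(dm)$ is finite and positive for every $\s\in\wt\cS$.

\medskip\noindent
By (A1), the probability measure \eqref{1.5} does not depend on the marking of $D(\s)$.

\begin{thm}\label{T:4.1}
If $\nu$ is admissible, then $Z$ is smooth and $\cA Z=0$. The measure \eqref{1.5} is the law of the $\SKLE_{\sqrt\kappa,b}$ curve with $b$ given by \eqref{1.6}, and this evolution is reversible.
\end{thm}

\pf Integrating Proposition \ref{P:3.3} against $\nu$ gives $T_tZ=Z$ and
\begin{equation}\label{4.1}
\P_\s(d\eta)=\frac{Z(\s_t)}{Z(\s)}\,k_t(\s,d\eta).
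\end{equation}
By Lemma \ref{L:2.4}, $Z$ is smooth and $\cA Z=0$. So far (A1) has not been used. The function $Z$ is invariant under dilations, and by (A1) it changes by constant factors under $\BB$. Thus \eqref{1.6} defines a smooth function on $\cS$, homogeneous of degree $-1$. By \eqref{4.1} and Girsanov's theorem, the driving function solves \eqref{1.2} with $\alpha=\sqrt\kappa$. The lifetime is infinite because $\P_\s$ is carried by curves in $\cC_\s$ of infinite capacity. The reversed laws have the form \eqref{1.5} with the image $\nu^*$ of $\nu$ under $m\mapsto m^*$, which is also admissible. \qed

\begin{lem}\label{L:4.2}
There is a bounded function $F>0$ on $\cM$ such that $F(m)\,dm$ is admissible.
\end{lem}

\pf Exhaust $\cS$ and $\cM$ by increasing compact sets $\cS_n$ and $\cM_n$. If $\s\in\cS_n$ and $\gamma$ comes within $\delta$ of a slit, then the extremal distance from that slit to the outer boundary of its piece is $O(1/\log(1/\delta))$. Hence the curves whose moduli project into $\cM_n$ stay uniformly away from $K(\s)$, and the density in \eqref{1.4} is bounded on them by some $C_n\ge1$. Take $F=\sum_n2^{-n}C_n^{-1}{\bf 1}_{\cM_n}$. \qed

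We fix such an $F$. Let $\P^0_\s$, $Z^0$ and $b^0$ be the corresponding law, mass and drift. They serve as a smooth reference.

Call a Borel family $\pi=(\pi_\s)_{\s\in\wt\cS}$ of measures on $\cC_\s$ {\it harmonic} if it is invariant under dilations, is carried by curves of infinite capacity, satisfies
\begin{equation}\label{4.2}
\pi_\s(d\eta,d\gamma')=\P^0_\s(d\eta)\,\pi_{\s_t}(d\gamma')\qquad\hbox{for all $\s$ and $t$},
\end{equation}
and if the reversed family has the same properties relative to the reversal of $\P^0$. By Proposition \ref{P:3.3} and \eqref{4.1}, the family $\mu^m_\s/Z^0(\s)$ is harmonic for every $m$. Note that the factors $|\iota_\s'(0)\iota_\s'(\infty)|^h$ cancel in this quotient. To a harmonic family we attach the measure $\Pi(d\s,d\gamma)=d\s\,\pi_\s(d\gamma)$ on configurations.

The following ergodic property is proved in the next section.

\begin{prop}\label{P:4.3}
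Harmonic families have the property

\smallskip\noindent
{\rm\bf (E)}\ If $\pi\le\pi'$ and $\Pi'$ is $\sigma$-finite, then $d\Pi/d\Pi'$ is $\Pi'$-a.e.\ equal to a Borel function of $\m$.
\end{prop}

\section{Proof of property (E)}

Let $f$ be a version of $d\Pi/d\Pi'$ that is invariant under dilations. Null sets of configurations refer to $\Pi'$. The idea is that $f$ is unchanged when we lengthen the curve at one end by welding, and also when we shorten it at the other. Starting from two configurations with the same complement, these moves can be made to produce the same configuration.

\subsection{Cutting and zipping}

Let $z$ precede $z'$ on the curve of a configuration $\omega$. Remove from the domain the parts of the curve before $z$ and after $z'$, and map what remains to a standard slit domain with $z,z'$ going to $0,\infty$. Transport the marking continuously. This gives a {\it subconfiguration} $\omega[z,z']$, defined up to dilation, with the same value of $\m$.

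The phrase ``for a.e.\ $z$'' will refer to capacity counted from the initial point, and ``for a.e.\ $z'$\,'' to capacity counted from the terminal point. By \eqref{2.2}, these null sets do not change when we pass to a subconfiguration.

For a continuous function $\theta$ with $\theta(0)=0$, run the K-L equation and the slit motion backwards from $\omega$, with driving function $\theta$. We call this {\it zipping}. The result at time $t$ is denoted by $\omega^{\theta,t}$. Its driving function on $[0,t]$ is $r\mapsto\theta(t-r)-\theta(t)$, and removing this part of its curve gives back $\omega$.

\begin{lem}\label{L:5.1}
There is a Borel set $G$ of full measure, invariant under dilations, such that every $\omega\in G$ has the following properties.

{\rm (i)} For a.e.\ $z'$ we have $\omega[0,z']\in G$ and $f(\omega[0,z'])=f(\omega)$, and then $f(\omega[z,z'])=f(\omega)$ for a.e.\ $z$ preceding $z'$.

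{\rm (ii)} Let $\theta=\sqrt\kappa B$. Almost surely, $\omega^{\theta,t}\in G$ and $f(\omega^{\theta,t})=f(\omega)$ for a.e.\ $t$ up to which the backward slit motion exists.
\end{lem}

\pf We have $\pi_\s=f(\s,\cdot)\pi'_\s$ for a.e.\ $\s$. Insert this into \eqref{4.2} and use Lemma \ref{L:2.4}(i). It follows that, for each $t$,
\begin{equation}\label{5.1}
f(\s_t,\gamma')=f(\s,\gamma)\quad\hbox{a.e.}
\end{equation}
Under $\P^0_\s$, the law of $\xi|_{[0,t]}$ is equivalent to Wiener measure of variance $\kappa$, restricted to the paths for which the slit motion survives until $t$. For a fixed path, $\s\mapsto\s_t$ is a diffeomorphism between open sets. Its range consists of the points from which the backward motion survives.

By \eqref{4.2} and a change of variables, the joint distribution of $\xi|_{[0,t]}$ and $(\s_t,\gamma')$ under $\Pi'$ is therefore equivalent to the product of Wiener measure and $\Pi'$, restricted to the set where the backward motion survives. So cutting at time $t$ and Brownian zipping for time $t$ both take almost every configuration outside any prescribed null set. By \eqref{5.1}, both preserve $f$. The same holds for cutting at the terminal end, because the reversed families also satisfy \eqref{4.2} and $\s\mapsto\s^*$ is a diffeomorphism modulo dilations.

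By Fubini's theorem, the set $G_0$ on which the identities for $f$ in (i) and (ii) hold has full measure. Let $G_{n+1}$ consist of those $\omega\in G_n$ almost all of whose terminal cuts and Brownian zippings lie in $G_n$. Then $G=\bigcap_nG_n$ has the required properties. \qed

We can also zip with the ordinary backward SLE flow
\[
\dot\phi_t(z)=-\frac2{\phi_t(z)-U(t)},\qquad\phi_0(z)=z,\qquad U=\sqrt\kappa B.
\]
The map $\phi_t$ takes $\HH$ onto the complement of a simple curve $\eta_t$. For fixed $t$, this curve is a translate of an initial segment of $\SLE_\kappa$. Given $\omega=(\s,\gamma)$, consider the curve $\eta_t\cup\phi_t(\gamma)$ in $\HH\setminus\phi_t(K(\s))$. Let $\psi_t$ be the conformal map from this domain onto a standard slit domain with $\psi_t(z)=z+o(1)$ at $\infty$. Let $\omega^t$ be the recentred image.

\begin{lem}\label{L:5.2}
If $\omega\in G$, then a.s.\ $\omega^t\in G$ and $f(\omega^t)=f(\omega)$ for a.e.\ $t>0$.
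\end{lem}

\pf Apply \eqref{2.2} to the curve $\eta_T$ and read time backwards. This shows that, for $t\le T$, $\omega^t$ is the zipping of $\omega$ with driving function $\psi_t(U(t))$ and clock $\int_0^t\psi_r'(U(r))^2dr$. The map $\psi_t$ depends only on $U|_{[0,t]}$. By It\^o's formula, the driving function in the new clock is $\sqrt\kappa$ times a Brownian motion plus a locally bounded adapted drift. After localization, its law is absolutely continuous with respect to Wiener measure. Now apply Lemma \ref{L:5.1}(ii). \qed

\subsection{Coupling two weldings}

Fix $m\in\wt\cM$. Represent its two pieces by marked circle domains $\Omega_L$ and $\Omega_R$, each with the unit circle as outer boundary. Parametrize the universal covers of these two circles by angle, in the direction in which the curve runs.

A configuration with $\m(\omega)=m$ is obtained by gluing $\Omega_L$ to $\Omega_R$ along an increasing homeomorphism $[p,q]\to[p',q']$ between intervals of length less than $2\pi$. Such a homeomorphism between {\it lifted} intervals also determines a marking of the glued surface. Namely, fix homeomorphisms representing the markings of $\Omega_L$ and $\Omega_R$, and fix lifts of the images of the cutting arc. Slide these lifts along $\RR$ to $[p,q]$ and $[p',q']$, and glue. We choose the lifted intervals so that this is the marking of $\omega$. That is possible because an isotopy between two representatives of the marking of a piece slides its boundary in this way.

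We call the graph of the homeomorphism a {\it graph of} $\omega$. It need not be unique, and we fix one. Its {\it free rectangle} is
\[
\cR(\omega)=(q-2\pi,p)\times(q'-2\pi,p').
\]
The two sides of this rectangle correspond, by real analytic maps, to the negative and positive real axes of $D(\s)$. Passing to a subconfiguration replaces the graph by a subarc. Zipping prolongs the graph from $(p,p')$ into $\cR(\omega)$.

We use two known theorems.

\medskip\noindent
{\bf (Z)}\ Let ${\mathfrak h}$ be a free boundary Gaussian free field on $\HH$ plus $(2/\sqrt\kappa)\log|z|$. Let $\ell$ be its boundary length measure, formally $e^{\sqrt\kappa\,{\mathfrak h}/2}dx$. The matching of the two half-axes produced by backward $\SLE_\kappa$ has the law of the matching defined by $\ell[x_-,0]=\ell[0,x_+]$.

\medskip\noindent
For $\kappa<4$ this is \cite[Theorems 1.2 and 1.3]{Sh}. For $\kappa=4$ the measure $\ell$ is the critical one, and one combines \cite[Theorem 1.2]{Sh} with the equality of left and right lengths in \cite[Theorem 1.2]{HP}. That equality transfers to ${\mathfrak h}$ by local absolute continuity. The measure $\ell$ is locally finite, has no atoms and charges every interval. It is conformally covariant, and adding a continuous function $\varphi$ to the field multiplies it by $e^{\sqrt\kappa\varphi/2}$.

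\medskip\noindent
{\bf (U)}\ Almost surely, a homeomorphism that is conformal off an $\SLE_\kappa$ curve, $\kappa\le4$, is conformal.

\medskip\noindent
See \cite{JS,RS} for $\kappa<4$ and \cite[Theorem 1.1]{KMS} for $\kappa=4$. The statement for homeomorphisms of $\HH$ implies the local one. Indeed, by \cite{Z1}, the arc between two rational capacity times, counted from opposite ends, is an $\SLE_\kappa$ in the remaining domain. A homeomorphism given near this arc can be extended to that domain, quasiconformally off the arc, and then corrected by the measurable Riemann mapping theorem.

The next lemma is a local form of the quasi-invariance of SLE weldings under analytic changes of coordinates; compare \cite{RZ,FS,BJ}.

\begin{lem}\label{L:5.3}
Prolong graphs by backward SLE as in Lemma {\rm\ref{L:5.2}}.

{\rm (i)} The prolonged graph of $\omega$ meets any given nonempty open subset of $\cR(\omega)$ with positive probability.

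{\rm (ii)} If $\m(\omega_1)=\m(\omega_2)=m$ and $\cR(\omega_1)\cap\cR(\omega_2)\neq\emptyset$, then the two flows can be coupled so that the prolonged graphs share an arc with positive probability.
\end{lem}

\pf Take a closed rectangle $I\times I'\subset\cR(\omega_1)\cap\cR(\omega_2)$. For $i=1,2$, use (Z) and transport $\ell$ to the two sides of $\cR(\omega_i)$. Let $\ell_i$ and $\ell_i'$ be its restrictions to $I$ and $I'$. Let $\delta_i$ be the length of the gap $(\max I',p_i')$ minus the length of the gap $(\max I,p_i)$. Inside $I\times I'$, the prolonged graph is
\begin{equation}\label{5.2}
\big\{(a,a'):\ \ell_i[a,\max I]-\ell_i'[a',\max I']=\delta_i\big\}.
\end{equation}
We fix the additive constant of each field by its average on a small circle, away from all the sets used below.

Choose small neighborhoods of $I$ in $\overline\Omega_L$ and of $I'$ in $\overline\Omega_R$. On them, by the Markov property and conformal invariance, the transported field is a sum of two independent terms. The first is a Gaussian free field with free boundary conditions on the unit circles and zero boundary conditions elsewhere; its law does not depend on $i$. The second is a function that is smooth up to $I$ and $I'$. By the Cameron-Martin theorem, the laws of $(\ell_1,\ell_1')$ and $(\ell_2,\ell_2')$ are equivalent.

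Next take a smooth function $\varphi$ supported in two small half-disks, one centred in each gap. Let it be nonnegative in one, nonpositive in the other, and nonzero at both centres. Write the field as ${\mathfrak h}^\perp+X\varphi$, with $X$ Gaussian and independent of ${\mathfrak h}^\perp$. Given ${\mathfrak h}^\perp$, the pair $(\ell_i,\ell_i')$ is fixed, and $X\mapsto\delta_i$ is a diffeomorphism of $\RR$. So the conditional law of $\delta_i$ given $(\ell_i,\ell_i')$ is equivalent to Lebesgue measure.

The two triples $(\ell_i,\ell'_i,\delta_i)$ thus have equivalent laws. The event $-\ell_i'(I')<\delta_i<\ell_i(I)$ has positive probability, and on it \eqref{5.2} is a nondegenerate arc. A maximal coupling of the triples proves (ii). Taking $\omega_1=\omega_2$ proves (i). \qed

\noindent{\bf Proof of Proposition \ref{P:4.3}.}
Let $\omega_1,\omega_2\in G$ have the same moduli $m$. We show that $f(\omega_1)=f(\omega_2)$.

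Suppose first that their free rectangles meet. By Lemmas \ref{L:5.2} and \ref{L:5.3}(ii), there are zippings $\omega_i^{t_i}\in G$ with $f(\omega_i^{t_i})=f(\omega_i)$ whose graphs share a newly added arc. The two subconfigurations belonging to this arc are glued from the same pieces by the same homeomorphism. So there is a homeomorphism between them that preserves markings and is conformal off the curve. The curve is a conformal image of an arc of $\SLE_\kappa$. By (U), we may choose the zippings so that this homeomorphism is conformal. The two subconfigurations then coincide up to dilation; call them $\omega_*$. By Lemma \ref{L:5.1}(i), for a.e.\ $z'$ and then a.e.\ $z$ on the curve of $\omega_*$,
\[
f(\omega_1^{t_1})=f(\omega_*[z,z'])=f(\omega_2^{t_2}).
\]
Hence $f(\omega_1)=f(\omega_2)$.

For the general case, let $\omega\in G$ have a graph starting at $(p,p')$. By Lemma \ref{L:5.1}(i), we can make the graph arbitrarily short without leaving $G$ or changing $f$. The free rectangle then exhausts $(p-2\pi,p)\times(p'-2\pi,p')$. By Lemmas \ref{L:5.2} and \ref{L:5.3}(i), we can next move the starting point into any open subset of the free rectangle. Repeating these two steps, we see that every point of $(-\infty,p)\times(-\infty,p')$ lies in the free rectangle of some element of $G$ with the same values of $\m$ and $f$ as $\omega$. Any two such quadrants intersect, so the first case applies.

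Thus $f$ is constant on the intersection of $G$ with each fibre of $\m$. It therefore equals its conditional expectation given $\m$, under any probability measure equivalent to $\Pi'$. \qed

\section{The partition function of a reversible SKLE}

In this section $\SKLE_{\alpha,b}$ is any evolution with property (R), and $\P_\s$ is the law of its curve.

To grow both ends at once, we place them at finite points. Let $\cX=\{X=(\s,x,y):\s\in\cS,\ x<y\}$. The function
\[
\phi_X(z)=\Psi_\s(z,y)-\Psi_\s(x,y)
\]
maps $D(\s)$ conformally onto a standard slit domain $D(\varpi(X))$, and sends $x,y$ to $0,\infty$; see \cite[Theorem 11.2]{CFR}. By Lemma \ref{L:2.1}, $\varpi$ is smooth, also at $x=\infty$. Let $\P_X$ be the pull-back of $\P_{\varpi(X)}$ by $\phi_X$.

Removing an initial piece of the curve by its canonical map moves $X$ in $\cX$. So does removing a terminal piece. By \eqref{2.3} and (R), for small times these two motions are diffusions, with generators
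\begin{equation}\label{6.1}
\begin{aligned}
L_1&=\tfrac12\alpha_1^2\partial_x^2+\beta_1\partial_x+Y_1,&\qquad Y_1&=V(y,x)\partial_y+\sum_jv_j(x)\partial_{\s_j},\\
L_2&=\tfrac12\alpha_2^2\partial_y^2+\beta_2\partial_y+Y_2,&\qquad Y_2&=V(x,y)\partial_x+\sum_jv_j(y)\partial_{\s_j}.
\end{aligned}
\end{equation}
Here $\alpha_1=\alpha\circ\varpi$ and
\begin{equation}\label{6.2}
\beta_1(X)=\phi_X'(x)\,(b+\bmd)(\varpi(X))+\Big(3-\frac{\alpha_1^2}2\Big)\frac{\phi_X''(x)}{\phi_X'(x)}-\bmd(\s-\wh x).
\end{equation}
The coefficients $\alpha_2,\beta_2$ are obtained from $\alpha^*,b^*$ in the same way. All of them are locally Lipschitz. The strong Markov property of the two evolutions gives

\medskip\noindent
{\bf (M)}\ Given a small piece of the curve at either end, explored up to a stopping time, the rest of the curve has the law $\P_{X'}$, where $X'$ is the new state.

\begin{lem}\label{L:6.1}
We have $\alpha=\alpha^*=\sqrt\kappa$ for a constant $\kappa\in(0,4]$, and $\P_\s$ is carried by $\cC_\s$.
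\end{lem}

\pf Under $\P_X$, the quadratic variation of the driving function at $x$ has derivative $\alpha_1(X)^2$ at time $0$. Condition on a small terminal piece that leads to the state $X'$. By (M) and \eqref{2.3}, the same derivative is now $\alpha_1(X')^2$. Quadratic variation is a limit in probability of sums of squared increments, so it is not changed by conditioning. Hence $\alpha_1(X')=\alpha_1(X)$ a.s. Lemmas \ref{L:2.1}(iii) and \ref{L:2.2}, applied to $L_2$, show that $\alpha$ is a constant $\sqrt\kappa$. Similarly $\alpha^*=\sqrt{\kappa^*}$.

By \cite[Theorem 4.3]{CFS}, the two curves are locally absolutely continuous with respect to $\SLE_\kappa$ and $\SLE_{\kappa^*}$. If $\kappa^*>4$, the reversed curve hits both half-axes immediately \cite{RS}. Then $\gamma$ contains arcs that join the two half-axes outside arbitrarily large disks. Some $F_t$ would contain the slits, contrary to $\zeta=\infty$. So $\kappa^*\le4$, and by symmetry $\kappa\le4$. The curve is therefore simple and avoids the boundary. By \cite{B}, each of its subarcs has dimension $1+\kappa/8$ and also $1+\kappa^*/8$. \qed

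From now on we use this $\kappa$. Put $\lambda_1=2\partial_yV(y,x)$ and $\lambda_2=2\partial_xV(x,y)$. The next lemma is Dub\'edat's commutation relation \cite{D1}. We prove it in a weak form that needs only Lipschitz drifts.

\begin{lem}\label{L:6.2}
For every smooth $f$, in the sense of distributions on $\cX$,
\begin{equation}\label{6.3}
(L_1+\lambda_1)L_2f=(L_2+\lambda_2)L_1f.
\end{equation}
\end{lem}

\pf The assertion is local. So let $f$ have compact support, and modify the coefficients outside a compact set to make them bounded and Lipschitz. Let $P^1_t$ and $P^2_t$ be the resulting semigroups. Outside an event of probability $o(\eps^2)$, the driving functions move by at most $\eps^{1/3}$ in time $2\eps$. All estimates below are locally uniform in $X$.

Remove from both ends of the curve the pieces of capacity $2\eps$ in $D(\s)$, and call the resulting state $X_\eps$. Condition on the piece at $x$. By (M), the state $X_\eps$ is then reached by running the $L_2$-diffusion up to a stopping time $\tau$. By \eqref{2.2},
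\[
\tau=\int_0^\eps\psi_u'(y_u)^2du.
\]
Here $y_u$ is the driving function at $y$, and $\psi_u$ removes the piece at $x$ after the piece at $y$ has been removed up to time $u$. Differentiating \eqref{1.3} in $z$ gives $\log\psi_u'(y_u)=\eps\,\partial_yV(y,x)+o(\eps)$. Thus $\tau=\eps+\lambda_1\eps^2+o(\eps^2)$, and Dynkin's formula gives
\[
\E_Xf(X_\eps)=P^1_\eps P^2_\eps f(X)+\eps^2\lambda_1L_2f(X)+o(\eps^2).
\]
The same formula holds with the indices exchanged. Subtracting,
\begin{equation}\label{6.4}
(P^1_\eps-1)(P^2_\eps-1)f-(P^2_\eps-1)(P^1_\eps-1)f=\eps^2(\lambda_2L_1f-\lambda_1L_2f)+o(\eps^2).
\end{equation}

For $g\in C_c^\infty$, the function $L_i^*g$ is bounded. For bounded continuous $\varphi$ we have
\[
\langle g,(P^i_\eps-1)\varphi\rangle=\int_0^\eps\langle L_i^*g,P^i_t\varphi\rangle\,dt.
\]
For smooth drifts this is the backward equation, and the general case follows by mollifying the drift. Also $(P^i_\eps-1)f/\eps\to L_if$ uniformly. Pair \eqref{6.4} with $g$, divide by $\eps^2$, and let $\eps\to0$. \qed

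Taking $f=\s_j$ in \eqref{6.3} gives the identity
\begin{equation}\label{6.5}
(Y_1+\lambda_1)v_j(y)=(Y_2+\lambda_2)v_j(x)=:K_j(x,y).
\end{equation}
We now solve the cocycle equation. It does not involve $\kappa$.

\begin{prop}\label{P:6.3}
Let $q_1(\s,x)$ and $q_2(\s,y)$ be locally bounded Borel functions on $\cS\times\RR$. Assume that for a.e.\ $\s$, outside null sets, $q_1=O(1/|x|)$ as $x\to-\infty$ and $q_2=O(1/y)$ as $y\to+\infty$. If
\begin{equation}\label{6.6}
(Y_1+\lambda_1)q_2=(Y_2+\lambda_2)q_1
\end{equation}
as distributions on $\cX$, then $q_1=q_2=\sum_j\theta_jv_j$ a.e., where $\sum_j\theta_j\,d\s_j$ is a closed form on $\cS$ with locally bounded coefficients.
\end{prop}

\pf {\it Step 1: removing the derivatives in $\s$.} Take bounded open intervals $I$ and $J$, with $\bar I$ to the left of $\bar J$. Test \eqref{6.6} against $\varphi(\s)u(\s,x)u'(\s,y)$, where $u(\s,\cdot)\in C_c^\infty(I)$ and $u'(\s,\cdot)\in C_c^\infty(J)$ are orthogonal to all the $v_j$ for every $\s$. The terms containing $\partial_{\s_j}$ disappear. By Lemma \ref{L:2.1}, arbitrary test functions can be projected onto such $u$ and $u'$ by finite rank corrections that are locally smooth in $\s$.

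Using countable dense families, we conclude the following for a.e.\ $\s$. The remaining terms of \eqref{6.6} form a distribution on $I\times J$ that annihilates $u\otimes u'$ whenever $u$ and $u'$ are orthogonal to the $v_j$. Hence there are distributions $A_j$ on $J$ and $B_j$ on $I$ such that
\begin{equation}\label{6.7}
\begin{aligned}
{\cal K}(x,y)&:=V(y,x)q_2'(y)+2\partial_yV(y,x)q_2(y)+\sum_jA_j(y)v_j(x)\\
&\phantom{:}=V(x,y)q_1'(x)+2\partial_xV(x,y)q_1(x)+\sum_jB_j(x)v_j(y).
\end{aligned}
\end{equation}
We fix an $\s$ for which this holds for all $I,J$ with rational end points.

{\it Step 2: continuation to the double.} For $p\in\Sigma\setminus\{\infty\}$, let $E_p$ be the space of meromorphic quadratic differentials with poles of order at most $2$ at $p$ and at most $3$ at $\infty$, and no others. By the Riemann-Roch theorem, $\dim E_p=3N+2$ for every $p$. So these spaces form a holomorphic vector bundle. Let $l_p(q)$ be the leading coefficient of the double pole of $q\in E_p$. It is independent of the local coordinate, and $l_p$ is a holomorphic section of the dual bundle.

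Fix $p_0\in\Sigma\setminus(\bar I\cup\{\infty\})$. A function $u\in C_c^\infty(I)$ acts on $E_p$ by $q\mapsto\int qu\,dx$, and these functionals separate the points of $E_{p_0}$. Choose $u_1,\dots,u_{3N+2}$ forming a basis of $E_{p_0}^*$. Then
\[
l_p=\sum_kd_k(p)\,u_k\qquad\hbox{on }E_p,
\]
with coefficients $d_k$ that are meromorphic on $\Sigma\setminus(\bar I\cup\{\infty\})$ and holomorphic at $p_0$. The $d_k$ are also meromorphic at $\infty$. This follows from Cramer's rule in the basis $v_j$, $V(p,\cdot)$, $\partial_pV(p,\cdot)$ of $E_p$, which is meromorphic in $p$ there.

The first line of \eqref{6.7} writes ${\cal K}(\cdot,y)$ in this basis of $E_y$, with coefficients that are distributions in $y$. Applying $l_y$ gives $-4q_2(y)$. Therefore, on $J$ outside a discrete set,
\begin{equation}\label{6.8}
-4q_2(y)=\sum_kd_k(y)\int{\cal K}(x,y)u_k(x)\,dx.
\end{equation}
By the second line of \eqref{6.7} and Lemma \ref{L:2.1}(ii), each integral in \eqref{6.8} extends to a meromorphic quadratic differential on $\Sigma\setminus\bar I$ whose only possible pole is $\infty$. So $q_2|_J$ extends meromorphically to $\Sigma\setminus\bar I$, and the extension is holomorphic at $p_0$.

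The extension is unique and $p_0$ was arbitrary. Repeating the argument with a second interval disjoint from $\bar I$, we find that $q_2|_J$ extends meromorphically to $\Sigma$, with no pole except $\infty$. As $J$ is arbitrary, the extension equals $q_2$ a.e.\ on $\RR$. The decay assumption now gives $q_2(\s,\cdot)\in Q_\s$. In the same way, $q_1(\s,\cdot)\in Q_\s$.

{\it Step 3: closedness.} Write $q_1=\sum\theta_jv_j$ and $q_2=\sum\theta'_jv_j$. The coefficients are locally bounded functions of $\s$. By \eqref{6.5}, equation \eqref{6.6} becomes
\[
\sum_{i,j}\big(\partial_{\s_i}\theta'_j-\partial_{\s_j}\theta_i\big)v_i(x)v_j(y)+\sum_j(\theta'_j-\theta_j)K_j(x,y)=0.
\]
We have $(x-y)^2K_j(x,y)\to-4v_j(y)$ as $x\uparrow y$. So, for each $\s$, the smooth functions $v_i(x)v_j(y)$ and $K_j(x,y)$ are linearly independent on $\{x<y\}$. All the coefficients therefore vanish. \qed

\begin{prop}\label{P:6.4}
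There is a smooth function $R>0$ on $\wt\cS$, invariant under dilations, such that $R(\s)\P_\s$ is a harmonic family.
\end{prop}

\pf The reference evolution $\P^0$ is reversible, so its generators $L_i^0$ also satisfy \eqref{6.3}. Its drifts $\beta_i^0$ are smooth.

{\it Step 1: a common potential for the two drifts.} Taking $f=x$, $y$ and $xy$ in \eqref{6.3} gives $\partial_x\beta_2=\partial_y\beta_1$, and likewise for the $\beta^0_i$. So there is a unique function $r$ on $\cX$ with
\begin{equation}\label{6.9}
\kappa r_x=\beta_1-\beta_1^0,\qquad\kappa r_y=\beta_2-\beta_2^0,\qquad r(\s,0,1)=0.
\end{equation}
The functions $r$, $r_x$ and $r_y$ are locally Lipschitz. Define the locally bounded functions
\[
q_1=e^{-r}L_1^0e^r=L_1^0r+\frac\kappa2r_x^2,\qquad q_2=e^{-r}L_2^0e^r=L_2^0r+\frac\kappa2r_y^2.
\]
For $f=y$, relation \eqref{6.3} reads $(L_1+\lambda_1)\beta_2=(L_2+\lambda_2)V(y,x)$. Subtract the same relation for $\P^0$, use $\partial_x\beta_2^0=\partial_y\beta_1^0$, and divide by $\kappa$. The result is
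\[
L_1^0r_y+(\partial_y\beta_1^0)\,r_x+\partial_yV(y,x)\,r_y+\kappa\,r_xr_{xy}=0,
\]
which says that $\partial_yq_1=0$. Similarly $\partial_xq_2=0$.

The operators $L_i^0$ have smooth coefficients, so their commutation relation can be applied to the distribution $e^r$. As $q_2$ does not depend on $x$ and $q_1$ does not depend on $y$, this gives
\[
e^r\big[(Y_1+\lambda_1)q_2+q_1q_2\big]=e^r\big[(Y_2+\lambda_2)q_1+q_1q_2\big].
\]
Only first derivatives of locally bounded functions occur here. So we may divide by the locally Lipschitz function $e^r$, and obtain \eqref{6.6}.

We check the decay. By \eqref{6.2}, $\kappa r_x=\phi_X'(x)(b-b^0)(\varpi(X))$. Both $x^2\phi'_X(x)$ and $\varpi(X)$ are smooth in $(\s,1/x,y)$ up to $1/x=0$. Hence $r_x$ and its first derivatives are $O(x^{-2})$ as $x\to-\infty$, locally uniformly in $(\s,y)$. Consequently $r_y$ and $\partial_{\s_j}r$ stay bounded. By Lemma \ref{L:2.1}(i) and \eqref{6.2}, the coefficients of $Y_1$ are $O(1/|x|)$ and $\beta_1^0$ is bounded. Thus $q_1=O(1/|x|)$. The estimate for $q_2$ is symmetric.

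Proposition \ref{P:6.3} now provides a closed form on $\cS$. Subtract its primitive, a function on $\wt\cS$, from $r$. This leaves $r_x$ and $r_y$ unchanged, keeps $dr$ single-valued on $\cX$, and makes $q_1=q_2=0$. That is,
\[
L_1^0e^r=L_2^0e^r=0.
\]
By Lemma \ref{L:2.1}(iii) and H\"ormander's theorem, $L_1^0$ is hypoelliptic, so $r$ is smooth. By \eqref{6.9} and Girsanov's theorem, $e^{r(X_t)-r(X_0)}$ is the density of $\P_X$ with respect to $\P^0_X$ on a small piece of the curve grown from either end.

{\it Step 2: conformal invariance.} Let $p\in\RR\setminus[x,y]$, $a>0$ and $a'\in\RR$. There is a unique conformal map from $D(\s)$ onto a standard slit domain that equals $-a/(z-p)+a'+o(1)$ near $p$. Let $X'\in\cX$ be the image of $X$. As the curve grows from $x$, the two states $X_t$ and $X'_t$ remain related by a map of this kind. Composing the expansions at $p$ shows that its parameters satisfy
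\[
\dot p=V(p,x),\qquad\dot a=a\,\partial_pV(p,x),\qquad\dot a'=-\frac a2\,\partial_p^2V(p,x).
\]
Both $\P$ and $\P^0$ are conformally invariant, and hence so is their relative density. Therefore $r(X_t')-r(X_t)$ is a.s.\ constant for small $t$. By Lemmas \ref{L:2.1}(iii) and \ref{L:2.2}, $r(X')-r(X)$ is locally constant in $(X,p,a,a')$.

As $(p,a,a')$ varies, $X'$ sweeps out an open part of a fibre of $\varpi:\cX\to\cS/\hbox{dilations}$. Every point of $\cX$ occurs as such an $X'$. So $dr$ vanishes along the fibres. The fibres are connected, being smoothly parametrized by a point of the negative axis and an affine map. Hence $dr$ is the pull-back of a closed form on $\cS/\hbox{dilations}$. Let $\log R$ be a primitive of this form on $\wt\cS$.

Then $R(\s_t)/R(\s)$ is the local density of $\P_\s$ with respect to $\P^0_\s$. Neither process explodes, so
\[
R(\s)\,\P_\s(d\eta)=R(\s_t)\,\P^0_\s(d\eta)\qquad\hbox{for every }t.
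\]
Together with the Markov property of $\P$, this is \eqref{4.2}. The same argument applies at the terminal end, with the same function $R$. \qed

\section{Classification of reversible SKLEs}

\begin{thm}\label{T:7.1}
Let $N\ge1$, and let $\alpha>0$ and $b$ be locally Lipschitz functions on $\cS$, homogeneous of degrees $0$ and $-1$. The following are equivalent.

{\rm (i)} $\SKLE_{\alpha,b}$ is reversible.

{\rm (ii)} $\alpha=\sqrt\kappa$ for a constant $\kappa\in(0,4]$, and there is an admissible measure $\nu$ on $\wt\cM$ such that, for every $\s$, the evolution is generated by a curve with law
\[
\P_\s=\frac1{Z(\s)}\int\mu^m_\s\,\nu(dm),\qquad Z(\s)=\int|\mu^m_\s|\,\nu(dm).
\]

In this case $\nu$ is unique up to a constant factor, $Z$ is a smooth solution of $\cA Z=0$, and $b=-\bmd+\kappa\,\partial_\xi\log Z$. Every $\kappa\in(0,4]$ and every admissible $\nu$ occur.
\end{thm}

\pf In view of Theorem \ref{T:4.1} and Lemma \ref{L:4.2}, it remains to prove that (i) implies (ii) and that $\nu$ is unique. Assume (i). Lemma \ref{L:6.1} gives $\kappa$, and Proposition \ref{P:6.4} gives the harmonic family $\pi_\s=R(\s)\P_\s$.

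Choose a finite measure $\nu_0$ on $\wt\cM$ with the same null sets as the image of $\Pi$ under $\m$. The family
\[
\wh\pi_\s=\frac1{Z^0(\s)}\int\mu^m_\s\,\nu_0(dm)
\]
is harmonic, and the associated measure $\wh\Pi$ is $\sigma$-finite by Proposition \ref{P:3.2}(ii). Apply property (E) to $\pi\le\pi+\wh\pi$. It gives a Borel function $\Phi:\wt\cM\to[0,1]$ with
\[
(1-\Phi(\m))\,\Pi=\Phi(\m)\,\wh\Pi.
\]
In particular $\wh\Pi(\Phi(\m)=1)=0$. By Proposition \ref{P:3.2}(iii), $\int|\mu_\s^m|\,d\s>0$ for every $m$. So $\nu_0(\Phi=1)=0$, and hence $\Pi(\Phi(\m)=1)=0$. Put $\nu=\Phi(1-\Phi)^{-1}\nu_0$. Then
\begin{equation}\label{7.1}
R(\s)\,\P_\s=\frac1{Z^0(\s)}\int\mu^m_\s\,\nu(dm)
\end{equation}
for a.e.\ $\s$. Both sides satisfy \eqref{4.2}, and $\s_t$ has an absolutely continuous law. So \eqref{7.1} holds for every $\s$. This gives (A2), with $Z=Z^0R$. The measure $\nu$ is Radon by Proposition \ref{P:3.2}(iii).

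Suppose next that two Radon measures $\nu_1,\nu_2$ satisfy (A2) and give the same laws $\P_\s$, $\s\in\wt\cS$. Their masses $Z_1,Z_2$ are smooth. By \eqref{4.1}, the quotient $Z_1/Z_2$ is a.s.\ constant along $\s_t$. By Lemma \ref{L:2.2}, it is a constant $C$. Take a box $O\times\cT$ as in Proposition \ref{P:3.2}(ii). For any Borel set $A\subset\wt\cM$,
\[
\int_A\Big(\int_O\mu^m_\s(\cT)\,d\s\Big)\nu_1(dm)=C\int_A\Big(\int_O\mu^m_\s(\cT)\,d\s\Big)\nu_2(dm).
\]
The box can be chosen so that the inner integral is finite and positive near any prescribed $m$. Hence $\nu_1=C\nu_2$.

Finally, $\P_\s$ does not depend on the marking. So for $\g\in\BB$ the measures $\nu$ and $\g_*\nu$ give the same laws, and are proportional by what we just proved. This is (A1). \qed

\begin{cor}\label{C:7.2}
Consider a reversible SKLE with data $(\kappa,\nu)$.

{\rm (i)} The conditional law of the curve given $\m=m$ is $\mu^m_\s/|\mu^m_\s|$. It depends on $\kappa$ but not on $b$.

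{\rm (ii)} The law of the whole curve is absolutely continuous with respect to $\SLE_\kappa$ for every $\s$ if and only if $\nu=F(m)\,dm$ for some function $F$. In that case
\[
\frac{d\P_\s}{d\P^{\SLE_\kappa}}(\gamma)=\frac{F(\m(\s,\gamma))}{Z(\s)}\,{\bf 1}_{\{\gamma\cap K(\s)=\emptyset\}}\exp\Big(\frac c2\Lambda_\HH(\gamma,K(\s))\Big).
\]

{\rm (iii)} We have $b^*=b$ if and only if $\nu^*$ is a multiple of $\nu$.

{\rm (iv)} Suppose that $N=1$, or that for each pair of slits there is a domain in which the curve leaves exactly that pair on its left with positive probability. Then $\chi=1$. So $\nu$ is the lift of a measure on $\cM$, and $Z$ is single-valued on $\cS$.
\end{cor}

\pf Statements (i) and (iii) are immediate. For (ii), note that $\mu_\s(\m\in A)=0$ whenever $A$ is a $dm$-null set. On the other hand, $\nu(A)>0$ implies $\P_\s(\m\in A)>0$ for some $\s$, by Proposition \ref{P:3.2}(iii).

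For (iv), the group $\BB$ is trivial when $N=1$. Otherwise take a pair of holes, and a component of $\wt\cM$ of positive $\nu$-measure whose left piece contains exactly that pair. The Dehn twist along the outer boundary of this piece acts as the identity on the component. So $\chi$ equals $1$ on this twist. These twists and their conjugates generate $\BB$. \qed

\begin{remark}\rm
The choice $\nu=dm$ gives Lawler's SLE whenever its total mass is finite. Finiteness is clear from \eqref{1.4} for $\kappa\le8/3$, and for $8/3<\kappa\le4$ it is due to Aru and Bordereau \cite{AB}. Nothing else in this paper uses their result. Thus Lawler's SLE is the SKLE with drift $-\bmd+\kappa\,\partial_\xi\log|\mu_\s|$. For $\kappa=8/3$, this evolution has the restriction property by \eqref{2.4}, and $|\mu_\s|$ is the probability that $\SLE_{8/3}$ avoids the slits. \qed
\end{remark}

\begin{remark}\rm
Singular measures $\nu$ do occur. For $m\in\cM$, let $Z_m(\s)$ be the sum of $|\mu_\s^{m'}|$ over the lifts $m'$ of $m$. Since $\int Z_mF(m)\,dm=Z^0$ is smooth, $Z_m$ is locally integrable for a.e.\ $m$. It is then smooth by Lemma \ref{L:2.4}. For each $\s$, we have $Z_m(\s)>0$ for a set of $m$ of positive measure. So countably many of the open sets $\{Z_m>0\}$ cover $\cS$. Rapidly decreasing weights on these points give an admissible $\nu$. For the resulting reversible SKLE, the complement of the curve has only countably many possible conformal types. \qed
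\end{remark}

\section{Other canonical domains and nonsimple curves}

Theorem \ref{T:7.1} concerns the chordal setting of \cite{CF,CFS}, in which both ends of the curve lie on one boundary component of a planar domain. Curves joining different components, as in Zhan's annulus process \cite{Z2}, and curves on surfaces of positive genus \cite{KS,D2} are not covered. We expect an analogous classification there, since Proposition \ref{P:6.3} rests on the Riemann-Roch theorem and Section 5 on a local property of welding. We have not carried this out.

The bound $\kappa\le4$ comes from the requirement in (R) that the evolution reach its target without losing a slit. The evolution $\SKLE_{\sqrt6,-\bmd}$, identified with $\SLE_6$ in \cite[Theorem 4.2]{CFS}, does not meet this requirement. A classification for $\kappa>4$ would need a rule for continuing the curve after it touches or surrounds a slit, and \eqref{1.2} contains no such rule.

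Finally, Corollary \ref{C:7.2}(iv) restricts the characters $\chi$ in (A1), but we have not determined which nontrivial characters are compatible with (A2).

\end{document}
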